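\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\SLR}{\operatorname{SL}(2,\RR)}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\vv}{\mathbf v}
\newcommand{\ee}{\mathbf e}

\begin{document}

\title[Sparse equidistribution along quadrics]{A short proof of sparse
equidistribution along quadrics in $(\SLR/\Gamma_0)^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma_0$ be a co-compact lattice in $\SLR$ and let $F$ be a non-singular
integral quadratic form in $n$ variables without local obstructions. Vishe
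proved that, for $n\geq 481$, every horospherical orbit in
$(\SLR/\Gamma_0)^n$ equidistributes when sampled at the integer zeros of $F$.
We give a short proof, valid for $n\geq 24$, whose only dynamical inputs are
unique ergodicity and mixing of the horocycle flow. The same argument recovers
Vishe's power saving for smooth functions.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Gamma_0$ be a co-compact lattice in $\SLR$, let $M_0=\SLR/\Gamma_0$, and
let $\mu$ be the invariant probability measure on $M_0$. The matrices
\[
u_0(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad t\in\RR,
\]
act on $M_0$ as the horocycle flow, all of whose orbits equidistribute
\cite{Fu}. Questions of Shah \cite{Sh} and Margulis \cite{Ma} ask whether this
remains true when an orbit is sampled at a thin arithmetic set of times.
Venkatesh \cite{Ve} proved that it does for the times $m^{1+\eta}$ with
$\eta>0$ small. The range of $\eta$ was then enlarged, and freed from the
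spectral gap of $\Gamma_0$, by Tanis and Vishe \cite{TV} and by Flaminio, Forni
and Tanis \cite{FFT}. In products of many copies of $M_0$, Ubis \cite{Ub}
treated times lying on a curved submanifold of $\RR^n$, and Vishe \cite{Vi}
treated the integer points of a quadric. This last result is our subject.

Put $M=M_0^n$, and for $\x\in\RR^n$ let $u(\x)=(u_0(x_1),\dots,u_0(x_n))$. Let
$F\in\ZZ[x_1,\dots,x_n]$ be a non-singular quadratic form. We say that $F$ has
no local obstructions if it has a non-trivial zero over $\RR$ and over every
$\QQ_p$. We write $|\x|=\max_i|x_i|$ and $e(\alpha)=\exp(2\pi i\alpha)$. For
$n\geq5$ it is classical (see \cite[Theorem 1]{Bi62}) that
\begin{equation}\label{eq:count}
N_F(P):=\#\{\x\in\ZZ^n:|\x|<P,\ F(\x)=0\}=(C_F+o(1))P^{n-2}
\end{equation}
as $P\to\infty$, where $C_F\geq0$, and that $C_F>0$ if $F$ has no local
obstructions. Implied constants below may depend on $\Gamma_0$ and $F$.

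\begin{theorem}\label{thm:equi}
Let $n\geq24$ and let $F\in\ZZ[x_1,\dots,x_n]$ be a non-singular quadratic form
with no local obstructions. Then, for every $x_0\in M$ and every $f\in C(M)$,
\[
\lim_{P\to\infty}\frac1{N_F(P)}
\sum_{\substack{\x\in\ZZ^n,\ |\x|<P\\F(\x)=0}}f(u(\x)x_0)=\int_M f\,d\mu^{\otimes n}.
\]
\end{theorem}

For $n\geq481$ this is \cite[Theorem 1.1]{Vi}. The proof there dissects the
circle into major and minor arcs and estimates an $n$-dimensional exponential
sum in two ways. Both use Poisson summation and the bounds of \cite{FFT} for
twisted horocycle integrals, which are uniform in the spectral gap. We need no
dissection and no quantitative dynamics. Our tool is the following inequality
for arbitrary bounded sequences.

\begin{theorem}\label{thm:weights}
Let $n\geq24$, let $F\in\ZZ[x_1,\dots,x_n]$ be a non-singular quadratic form,
and let $P\geq1$. Suppose that $a_1,\dots,a_n:\ZZ\to\CC$ satisfy $|a_i|\leq1$
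and $a_i(t)=0$ for $|t|\geq P$. Then, for each $1\leq k\leq n$,
\[
\Bigl|\sum_{\substack{\x\in\ZZ^n\\F(\x)=0}}a_1(x_1)\cdots a_n(x_n)\Bigr|
\ll P^{n-3}\sup_{p}\Bigl|\sum_{t\in\ZZ}a_k(t)e(p(t))\Bigr|,
\]
where $p$ runs over the real polynomials of degree at most $2$.
\end{theorem}

Vishe also proves an effective estimate, which we recover as well. Let
$S_{\infty,k}(w)$ be the sum of the supremum norms of the partial derivatives
of $w$ of order at most $k$. For a smooth function $f$ on $M_0$ or $M$, let
$\|f\|_{L^\infty_k}$ be the corresponding sum for derivatives along a fixed
basis of $\mathfrak{sl}(2,\RR)$ in each factor.

\begin{theorem}\label{thm:rate}
There is $\gamma=\gamma(\Gamma_0)>0$ with the following property. Let $n\geq24$
and let $F\in\ZZ[x_1,\dots,x_n]$ be a non-singular quadratic form. Let
$w(\x)=\prod_i\omega(x_i)$ with $\omega\in C_c^\infty((-1,1))$, and let
$f=f_1\otimes\dots\otimes f_n$ with $f_i\in C^\infty(M_0)$ and
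$\int f_1\,d\mu=0$. Then, for all $x_0\in M$ and $P\geq1$,
\[
\Bigl|\sum_{\substack{\x\in\ZZ^n\\F(\x)=0}}w(\x/P)f(u(\x)x_0)\Bigr|
\ll S_{\infty,1}(w)\|f\|_{L^\infty_{15}}P^{n-2-\gamma}.
\]
\end{theorem}

This contains \cite[Theorem 1.2]{Vi}, which has $n\geq481$ and the larger norms
$S_{\infty,9n}(w)$ and $\|f\|_{L^\infty_{9n+1}}$. It is proved in the last
section and plays no part in the proof of Theorem \ref{thm:equi}.

We now describe the method and its sources. Ubis observed (see
\cite[Remark 4.2]{Vi}) that the problem is easy if $F$ is a sum of three forms
in separate sets of variables. The exponential sum is then a product, and one
bounds one factor pointwise and the other two in mean square. Our contribution
is to make this argument apply to every $F$. We construct three mutually
orthogonal subspaces, of dimensions $1$, $3$ and $3$, which \emph{involve
disjoint sets of coordinates}. On each translate of their sum, orthogonality
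splits the form and disjointness splits the weight $\prod a_i(x_i)$. The two
mean squares already save the full factor $P^2$, so any cancellation at all in
the one-dimensional factor is enough. This is why the spectral gap is
irrelevant.

Splitting a form by passing to suitable subspaces goes back to Brauer \cite{Br}
and Birch \cite{Bi57}. Non-diagonal quadratic forms with a weight in each
variable also appear in work on dense sets and on primes by Keil \cite{Ke},
Zhao \cite{Zh} and Green \cite{Gr}. Their longer arguments depend on the
off-diagonal rank of $F$ and need fewer variables. We do not expect $24$ to be
optimal. The one-dimensional cancellation we use, Lemma \ref{lem:WW}, is a
known uniform version of the polynomial Wiener--Wintner theorem (compare
Lesigne \cite{Le}, Frantzikinakis \cite{Fr} and Fan \cite{Fa}), and we include
the usual van der Corput proof. Its effective version, Lemma \ref{lem:WWrate},
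combines equidistribution and mixing in the manner of Venkatesh \cite{Ve}.

\section{Auxiliary results}

\subsection{Twisted horocyclic averages on $M_0$}
Let $T$ be the map $x\mapsto u_0(1)x$ on $M_0$, and write
$\mu(f)=\int f\,d\mu$. For $f\in C(M_0)$ and $h\in\ZZ$, put
$f_h=(f\circ T^h)\,\overline f$. We use two classical facts.
\begin{itemize}
\item[(i)] $T$ is mixing \cite{HM}. In particular $\mu(f_h)\to|\mu(f)|^2$ as
$|h|\to\infty$.
\item[(ii)] $T$ is uniquely ergodic. Equivalently,
$N^{-1}\sum_{t=0}^{N-1}f\circ T^t\to\mu(f)$ uniformly for every $f\in C(M_0)$.
\end{itemize}
Fact (ii) follows from Furstenberg's theorem \cite{Fu} that the flow is
uniquely ergodic. Indeed, if $\nu$ is a $T$-invariant probability measure, then
$\int_0^1u_0(s)_*\nu\,ds$ is flow-invariant and so equals $\mu$. As $\mu$ is
ergodic for $T$ by (i), we get $u_0(s)_*\nu=\mu$ for almost every $s$, whence
$\nu=\mu$.

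For integers $d\geq0$ and $N\geq1$, define
\[
A_d(f,N)=\sup_{x,\,p}\Bigl|\frac1N\sum_{t=0}^{N-1}f(T^tx)e(p(t))\Bigr|,
\]
where $x\in M_0$ and $p$ is a real polynomial of degree at most $d$. The value
is unchanged if $t$ runs over any other block of $N$ consecutive integers.

\begin{lemma}\label{lem:WW}
For all $f\in C(M_0)$ and $d\geq0$, we have
$\limsup_{N\to\infty}A_d(f,N)\leq|\mu(f)|$.
\end{lemma}
\begin{proof}
The case $d=0$ follows from (ii). Let $d\geq1$, let $H$ be a positive integer
and put $c(t)=f(T^tx)e(p(t))$. Replacing $c(t)$ by
$H^{-1}\sum_{0\leq h<H}c(t+h)$ changes its average over $0\leq t<N$ by at most
$2H\|f\|_\infty/N$. Moreover,
\[
c(t+h)\overline{c(t+h')}=f_{h-h'}(T^{t+h'}x)\,e\bigl(p(t+h)-p(t+h')\bigr),
\]
and this phase has degree at most $d-1$ in $t$. The Cauchy--Schwarz inequality
in $t$ therefore gives
\begin{equation}\label{eq:vdc}
A_d(f,N)\leq\Bigl(\frac1{H^2}\sum_{0\leq h,h'<H}A_{d-1}(f_{h-h'},N)\Bigr)^{1/2}
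+\frac{2H}N\|f\|_\infty.
\end{equation}
By induction on $d$,
\[
\limsup_{N\to\infty}A_d(f,N)\leq
\Bigl(\frac1{H^2}\sum_{0\leq h,h'<H}|\mu(f_{h-h'})|\Bigr)^{1/2}.
\]
By (i), the right side tends to $|\mu(f)|$ as $H\to\infty$.
\end{proof}

\subsection{Orthogonal subspaces with disjoint supports}
Let $B$ be the symmetric bilinear form on $\QQ^n$ with $B(\x,\x)=F(\x)$.
Orthogonality always refers to $B$. The rank of a subspace is the rank of the
restriction of $B$ to it, and the subspace is non-singular if its rank equals
its dimension. Let $\ee_1,\dots,\ee_n$ be the standard basis, and let $\QQ^I$
be the span of the $\ee_i$ with $i\in I$.

\begin{lemma}\label{lem:split}
Let $n\geq24$. There are a partition $\{2,\dots,n\}=I_1\sqcup I_2$ and
non-singular three-dimensional subspaces $V_1\subset\QQ^{I_1}$ and
$V_2\subset\QQ^{I_2}$ such that $\QQ\ee_1$, $V_1$ and $V_2$ are mutually
orthogonal.
\end{lemma}
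\begin{proof}
We use two simple facts. A subspace of codimension at most $c$ in a
non-singular space of dimension $m$ has rank at least $m-2c$, because its
radical lies in its orthogonal complement, which has dimension at most $c$.
Also, a space of rank at least $3$ contains a non-singular three-dimensional
subspace, as one sees by diagonalising.

The space $W=\{\x\in\QQ^n:x_1=0,\ B(\ee_1,\x)=0\}$ has rank at least
$n-4\geq3$. It is cut out of $\QQ^{\{2,\dots,n\}}$ by one linear equation,
possibly trivial. Hence it has a basis of vectors of the form $\ee_i-c_i\ee_l$,
with a common index $l\geq2$. The Gram matrix of this basis has a non-zero
$3\times3$ minor. The basis vectors indexing the rows and columns of this minor
number at most six, and they span a space of rank at least $3$. That space lies
in $\QQ^{I_1}$ for some $I_1\subset\{2,\dots,n\}$ with $|I_1|\leq7$. We choose
$V_1$ inside it, and let $I_2=\{2,\dots,n\}\setminus I_1$.

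Now $V_1^\perp$ is non-singular of dimension $n-3$. Its subspace defined by
$B(\ee_1,\x)=0$ and by $x_i=0$ for $i\in I_1\cup\{1\}$ has codimension at most
$9$ in $V_1^\perp$, and so has rank at least $n-3-18\geq3$. We choose $V_2$
inside this subspace.
\end{proof}

\section{An exponential sum estimate}
Only one estimate is needed, a mean square bound that is uniform in the
translate $\y$.

\begin{lemma}\label{lem:mean}
Let $V\subset\QQ^n$ be a non-singular three-dimensional subspace and let
$\Lambda=V\cap\ZZ^n$. Let $P\geq1$, let $\y\in\ZZ^n$ with $|\y|<P$, and let
$b:\Lambda\to\CC$ satisfy $|b|\leq1$ and $b(\vv)=0$ for $|\vv|\geq2P$. Then
\[
\int_0^1\Bigl|\sum_{\vv\in\Lambda}b(\vv)e(\alpha F(\y+\vv))\Bigr|^2d\alpha
\ll_V P^4.
\]
\end{lemma}
\begin{proof}
The integral is at most the number of pairs $\vv,\vv'\in\Lambda$ with
$|\vv|,|\vv'|<2P$ and $F(\y+\vv)=F(\y+\vv')$. Let $\pi:\QQ^n\to V$ be the
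orthogonal projection, and fix an integer $m\geq1$ with
$m\pi(\ZZ^n)\subset\Lambda$. Since
\[
F(\y+\vv)=F(\y-\pi\y)+F(\pi\y+\vv),
\]
the vectors $\z=m(\pi\y+\vv)$ and $\z'=m(\pi\y+\vv')$ satisfy $F(\z)-F(\z')=0$.
They lie in $\Lambda$, have size $O_V(P)$, and determine $\vv$ and $\vv'$. In a
basis of $\Lambda\times\Lambda$, the expression $F(\z)-F(\z')$ is a fixed
non-singular integral quadratic form in six variables. By \eqref{eq:count} it
has $O_V(P^4)$ zeros of size $O_V(P)$.
\end{proof}

\section{Proof of Theorem \ref{thm:weights}}
After permuting the variables we may assume that $k=1$. Let $\mathcal A$ be the
supremum in the statement. Take $I_j$ and $V_j$ from Lemma \ref{lem:split}, and
put
\[
\Lambda_j=V_j\cap\ZZ^n,\qquad \Lambda=\ZZ\ee_1\oplus\Lambda_1\oplus\Lambda_2.
\]
We split the sum over $\x$ into cosets of $\Lambda$. Only cosets meeting the
box $|\x|<P$ contribute. Since $\Lambda$ has rank $7$, each of these contains
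$\gg P^7$ of the $O(P^n)$ integer points with $|\x|<2P$, so there are
$O(P^{n-7})$ of them. It thus suffices to show that each contributes
$O(P^4\mathcal A)$.

Fix a coset $\y+\Lambda$ with $|\y|<P$. Write its elements as
$\x=\y+t\ee_1+\vv_1+\vv_2$, with $t\in\ZZ$ and $\vv_j\in\Lambda_j$. By
orthogonality,
\[
F(\x)=F(\y+t\ee_1)+F(\y+\vv_1)+F(\y+\vv_2)-2F(\y).
\]
Since the three subspaces involve disjoint sets of coordinates,
\[
\prod_{i=1}^na_i(x_i)=a_1(y_1+t)\,b_1(\vv_1)\,b_2(\vv_2),
\qquad\text{where}\quad b_j(\vv)=\prod_{i\in I_j}a_i(y_i+v_i).
\]
Here $|b_j|\leq1$, and $b_j(\vv)=0$ if $\vv\in\Lambda_j$ and $|\vv|\geq2P$.
Detecting the equation $F(\x)=0$ by $\int_0^1e(\alpha F(\x))\,d\alpha$, we find
that the coset contributes
\[
\int_0^1e(-2\alpha F(\y))\,S_0(\alpha)S_1(\alpha)S_2(\alpha)\,d\alpha,
\]
where
\begin{align*}
S_0(\alpha)&=\sum_{t\in\ZZ}a_1(y_1+t)e(\alpha F(\y+t\ee_1)),\\
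S_j(\alpha)&=\sum_{\vv\in\Lambda_j}b_j(\vv)e(\alpha F(\y+\vv))\qquad(j=1,2).
\end{align*}
The phase in $S_0$ is a polynomial of degree at most $2$ in $y_1+t$, so
$|S_0(\alpha)|\leq\mathcal A$ for every $\alpha$. By the Cauchy--Schwarz
inequality and Lemma \ref{lem:mean}, the integral has modulus at most
$\mathcal A\,\|S_1\|_{L^2[0,1]}\|S_2\|_{L^2[0,1]}\ll P^4\mathcal A$. \qed

\section{Proof of Theorem \ref{thm:equi}}
The averages in the theorem and their claimed limit are linear in $f$ and
bounded by $\|f\|_\infty$. By the Stone--Weierstrass theorem we may therefore
take $f=f_1\otimes\dots\otimes f_n$ with $f_i\in C(M_0)$. Writing each $f_i$ as
a constant plus a function of mean zero and expanding, we are left with two
cases: either $f$ is constant, or $\mu(f_k)=0$ for some $k$. The first case is
trivial. In the second, $f$ has integral zero, and we may scale so that
$|f_i|\leq1$ for all $i$.

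Write $x_0=(x_{0,1},\dots,x_{0,n})$, and let $N\asymp P$ be the number of
integers in $(-P,P)$. Apply Theorem \ref{thm:weights} with
$a_i(t)=f_i(T^tx_{0,i})$ for $|t|<P$ and $a_i(t)=0$ otherwise. Together with
Lemma \ref{lem:WW}, this gives
\[
\Bigl|\sum_{\substack{\x\in\ZZ^n,\ |\x|<P\\F(\x)=0}}f(u(\x)x_0)\Bigr|
\ll P^{n-3}N\,A_2(f_k,N)=o(P^{n-2}).
\]
As $F$ has no local obstructions, $N_F(P)\gg P^{n-2}$ by \eqref{eq:count}, and
the theorem follows. \qed

\begin{remark}
We have used nothing about $T$ beyond (i) and (ii). Theorem \ref{thm:equi}
therefore holds for the product action of any $n\geq24$ uniquely ergodic,
mixing homeomorphisms of compact metric spaces.
\end{remark}

\section{Proof of Theorem \ref{thm:rate}}
It remains to put a rate into Lemma \ref{lem:WW}. For $f\in C^\infty(M_0)$,
write $\|f\|=\|f\|_{L^\infty_{15}}$. The effective forms of (i) and (ii) state
that there is $\delta=\delta(\Gamma_0)\in(0,1)$ such that
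\begin{align}
\bigl|\mu(f_h)-|\mu(f)|^2\bigr|&\ll\|f\|^2(1+|h|)^{-\delta},\label{eq:mix}\\
\Bigl|\frac1N\sum_{t=0}^{N-1}f(T^tx)-\mu(f)\Bigr|&\ll\|f\|N^{-\delta},\label{eq:erg}
\end{align}
uniformly in $h\in\ZZ$, $N\geq1$ and $x\in M_0$. The bound \eqref{eq:mix} is
due to Ratner \cite{Ra}. The bound \eqref{eq:erg} follows from its analogue for
the flow \cite{Bu,FF} and the compact case of \cite[Theorem 1.2]{FFT}, taken
with $L=1$ and $s=15$, which compares the sum with the corresponding integral.
Since $\operatorname{Ad}(u_0(h))$ has entries of size $O(1+h^2)$, the Leibniz
rule also gives
\begin{equation}\label{eq:growth}
\|f_h\|\ll(1+|h|)^{30}\|f\|^2.
\end{equation}

\begin{lemma}\label{lem:WWrate}
Let $\delta_d=\delta(\delta/62)^d$. For all $f\in C^\infty(M_0)$, $d\geq0$ and
$N\geq1$,
\[
A_d(f,N)\leq|\mu(f)|+O_d(\|f\|N^{-\delta_d}).
\]
\end{lemma}
\begin{proof}
The case $d=0$ follows from \eqref{eq:erg}. Let $d\geq1$, normalise so that
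$\|f\|=1$, and take $H=\lceil N^{\delta_{d-1}/31}\rceil$. Then
$H^{30}N^{-\delta_{d-1}}\ll H^{-1}$. For $|h|<H$, the induction hypothesis,
\eqref{eq:mix} and \eqref{eq:growth} yield
\[
A_{d-1}(f_h,N)\leq|\mu(f)|^2+O_d\bigl((1+|h|)^{-\delta}+H^{-1}\bigr).
\]
Inserting this in \eqref{eq:vdc}, we obtain
$A_d(f,N)\leq|\mu(f)|+O_d(H^{-\delta/2}+H/N)$. The error term is
$O_d(N^{-\delta_d})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Take $\gamma=\delta_2$. Since $\mu(f_1)=0$, Lemma \ref{lem:WWrate} shows that
the sum of $f_1(T^tx_{0,1})e(p(t))$ over the integers in any subinterval of
$(-P,P)$ is $O(\|f_1\|P^{1-\gamma})$, uniformly over real polynomials $p$ of
degree at most $2$. Writing $\omega(t/P)=\int_{-1}^{t/P}\omega'(s)\,ds$, we
deduce that
\[
\Bigl|\sum_{t\in\ZZ}\omega(t/P)f_1(T^tx_{0,1})e(p(t))\Bigr|
\ll\|\omega'\|_\infty\|f_1\|P^{1-\gamma}.
\]
We may assume that neither $w$ nor $f$ vanishes identically. Apply Theorem
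\ref{thm:weights} with $k=1$ to the sequences $\omega(t/P)f_i(T^tx_{0,i})$,
each divided by $\|\omega\|_\infty\|f_i\|_\infty$. This bounds the sum in
Theorem \ref{thm:rate} by a constant times
\[
\|\omega'\|_\infty\|\omega\|_\infty^{n-1}\cdot
\|f_1\|\prod_{i=2}^n\|f_i\|_\infty\cdot P^{n-2-\gamma}
\leq S_{\infty,1}(w)\|f\|_{L^\infty_{15}}P^{n-2-\gamma}.\qedhere
\]
\end{proof}

\end{document}
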